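\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{cite}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Hor}{\mathcal{H}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Origin of the condensate observed during charged collapse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine analytically the late-time state that was observed, and interpreted as a condensate, in simulations of charged scalar collapse in isotropic coordinates. The spherical initial data may be of any size. We assume that the event horizon is born at a regular point and ends up non-extremal and free of scalar hair; for a neutral field only the first assumption is needed. We prove that the entire coordinate interior shrinks onto a single event, the birth of the horizon, at an exponential rate equal to the surface gravity. The magnitude of the scalar field therefore tends to its value at that event. Its angular speed tends to $-eQ/(M+\sqrt{M^2-Q^2})$. The agreement of this speed with the electric potential, previously known to $1\%$ in one run, becomes exact, and we find the rate and radial profile of the leading correction. The state is not due to symmetry breaking by the charged black hole: it occurs with arbitrary amplitude in neutral collapse and is absent in some charged collapses.
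\end{abstract}

\section{Introduction}

This paper concerns the spherical collapse of a massless charged scalar field $\chi$ to an asymptotically flat black hole (BH). Edery and Constantineau \cite{EC} simulated this process in isotropic coordinates. Inside the radius at which the lapse vanishes, they found that $|\chi|$ and the Ricci scalar settle to non-zero constants, and that $\chi$ rotates with an angular speed $\omega$ within $1\%$ of $ea$, where $e$ is the coupling and $a$ the electric potential. They concluded that a condensate forms and breaks the gauge symmetry. The simulation did not determine what fixes the constants, how fast they are approached, or for which data they appear.

We answer these questions. Let $b$ be the event at the centre where the event horizon is born, and let $\chi_b$ and $\Pi$ be the field and its covariant proper time derivative there. Let $M$, $Q$ and $\kappa$ be the mass, charge and surface gravity of the final BH, and put $r_+=\frac12\sqrt{M^2-Q^2}$. Under the hypotheses of section \ref{sec:init}, we prove that at every isotropic radius $r<r_+$
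\begin{align}
|\chi|^2&=|\chi_b|^2+2L\,\re(\overline{\chi}_b\Pi)\,\frac{r_+^2+r^2}{r_+^2-r^2}+o(L),
& R&\to-8\pi|\Pi|^2, \label{main1}\\
\omega-ea&=\kappa L\,\im(\Pi/\chi_b)\,\frac{r_+^2+r^2}{r_+^2-r^2}+o(L),
& \omega&\to-\frac{eQ}{M+\sqrt{M^2-Q^2}} \label{main2}
\end{align}
as $t\to\infty$, the second line when $\chi_b\neq0$. Here $L(t)=e^{-\kappa t+o(t)}$ is a length read off from the metric at $r=0$. The reason is geometric. The lapse is negative for $r<r_+$, so the slices move backward in time there, and they retreat onto $b$. The same mechanism shows that the plateau in $|\chi|$ is not a new phase of the BH interior.

The closest earlier results are numerical. Gecse and Khlebnikov \cite{GK} saw a collapsing, nearly homogeneous interior in these coordinates in five dimensions. For a neutral scalar, Beauchesne and Edery \cite{BE} found a negative lapse, a uniform and growing extrinsic curvature, and a thin shell; they treated the charged case in \cite{AH}. We know of no analytical account of these observations. The late-time behaviour of a different gauge, maximal slicing of Schwarzschild, was derived in \cite{BM}. The condensate interpretation goes back to Gubser's instability in anti-de Sitter space \cite{Gubser}. Later analytical work on interiors with a charged scalar concerns the Cauchy horizon \cite{VdM} or stationary hairy solutions \cite{HHKS,CLY}, not the state seen in \cite{EC}. Our Lemma \ref{lem} uses the red-shift method of Dafermos and Rodnianski \cite{DR}. The factor $e^{-\kappa t}$ is a spacelike counterpart of the pile-up of light rays along the horizon in Hawking's calculation \cite{Hawking}.

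Section 2 reduces the slicing to ordinary differential equations and states the hypotheses. Section 3 contains the theorems and their proofs. Newton's constant, Coulomb's constant and the speed of light equal one, and the signature is $(-,+,+,+)$. ``Regular'' means differentiable to a sufficiently high finite order. The letter $C$ denotes constants independent of time, and $\sim$ means that a ratio tends to one.

\section{Evolution and constraint equations}

\subsection{Metric in isotropic coordinates}

The metric and gauge field used in \cite{EC} are
\begin{equation}\label{iso}
ds^2=-N^2dt^2+\psi^4(dr^2+r^2d\Omega^2),\qquad A=a\,dt .
\end{equation}
The areal radius is $\rho=\psi^2r$. With $K=-6\dot\psi/(N\psi)$, the boundary conditions on each slice are
\begin{equation}\label{bc}
\psi\to1,\qquad N\to1,\qquad rK\to0,\qquad a\to0\qquad(r\to\infty).
\end{equation}
We have $\partial_t=Nn$, where $n$ is the future unit normal. Since $N$ may change sign, different labels $(t,r)$ are allowed to denote the same event.

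For the Reissner--Nordstr\"om (RN) exterior, with $f_0=1-2M/\rho+Q^2/\rho^2$, one has
\begin{equation}\label{RN}
\rho=r+M+\frac{r_+^2}{r},\qquad N=\sqrt{f_0},\qquad K=0,\qquad a=-\frac{Q}{\rho}\qquad(r>r_+).
\end{equation}
The horizon has areal radius $\rho_+=M+2r_+$ and surface gravity $\kappa=f_0'(\rho_+)/2$.

Dividing the $(t,r)$ part of \eqref{iso} by $\rho^2$ gives
\begin{equation}\label{ghat}
\hat g=-J^2dt^2+d\sigma^2,\qquad \sigma=\ln r,\qquad J=N/\rho .
\end{equation}
The two-dimensional metric $\hat g$ does not depend on the slicing. Equation \eqref{ghat} says that \emph{the slices are geodesics of $\hat g$, with arc length $\ln r$}. This reflects two standard facts: isotropic slices are shear-free (see e.g.\ \cite{CG}), and that property is conformally invariant. The lapse is thus a Jacobi field,
\begin{equation}\label{jacobi}
J_{\sigma\sigma}=WJ ,
\end{equation}
where $-W$ is the Gauss curvature of $\hat g$.

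Conversely, suppose \eqref{iso} is given near spatial infinity, and continue each slice inward as a unit speed geodesic. Then $\hat g(\partial_t,\partial_\sigma)$ is constant along the slice and remains zero, so the form \eqref{iso} persists. The gauge $A_r=0$ is continued by parallel transport. The zeros of $J$ are simple by \eqref{jacobi}, so this is the only regular continuation, even where $N$ changes sign.

\subsection{Equations of motion for matter}

The matter Lagrangian is
\begin{equation}
\mathcal L_m=-\tfrac12 D_\mu\chi\,\overline{D^\mu\chi}-\tfrac1{16\pi}F_{\mu\nu}F^{\mu\nu},\qquad D=\nabla+ieA .
\end{equation}
To locate the slices we need coordinates that label each event once. We use
\begin{equation}\label{EF}
ds^2=-h^2f\,dv^2+2h\,dv\,d\rho+\rho^2d\Omega^2,\qquad f=1-\frac{2m}{\rho},
\end{equation}
where $h>0$ and the mass $m$ depend on $(v,\rho)$. The future null vectors $\ell_+=h^{-1}\partial_v+\frac12f\partial_\rho$ and $\ell_-=-\partial_\rho$ satisfy $\ell_+\cdot\ell_-=-1$, and $D_\pm$ denotes $D$ along them. The enclosed charge $q$ is defined by $F_{\rho v}=hq/\rho^2$. Equivalently,
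\begin{equation}\label{aeq}
a_\sigma=qJ ,
\end{equation}
which is the sign convention of \cite{AH}. Define
\begin{equation}\label{defs}
Y=\rho D_\rho\chi,\qquad Z=\rho hD_+\chi,\qquad k=\frac{\partial_\rho(hf)}{2h}.
\end{equation}
The wave equation is $D_v(\rho^2D_\rho\chi)+D_\rho(\rho^2D_v\chi+\rho^2hfD_\rho\chi)=0$, and $[D_\rho,D_v]=iehq/\rho^2$. Together with Maxwell's equations this gives, along ingoing light rays,
\begin{equation}\label{min}
D_\rho\chi=\frac Y\rho,\qquad D_\rho Z=\frac{h}{2\rho}\,(ieq\chi-fY),\qquad
\partial_\rho q=-4\pi e\rho\,\im(\overline\chi Y),
\end{equation}
and along outgoing light rays,
\begin{equation}\label{mout}
hD_+Y=-hkY-\frac Z\rho-\frac{iehq\chi}{2\rho}.
\end{equation}

\subsection{Gravitational sector}

\textit{Field equations}

The radial components of Einstein's equations fix the Hessian of $\rho$:
\begin{equation}\label{hess}
\nabla\nabla\rho\,(\ell_\pm,\ell_\pm)=-4\pi\rho|D_\pm\chi|^2,\qquad
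-\nabla\nabla\rho\,(\ell_+,\ell_-)=k=\frac m{\rho^2}-\frac{q^2}{2\rho^3}.
\end{equation}
In terms of the metric functions they read
\begin{equation}\label{ein}
\partial_\rho h=\frac{4\pi h|Y|^2}{\rho},\qquad
\partial_\rho m=\frac{q^2}{2\rho^2}+2\pi f|Y|^2,\qquad
h\ell_+m=\frac{hfq^2}{4\rho^2}+\frac{4\pi|Z|^2}{h}.
\end{equation}
The Ricci scalar is
\begin{equation}\label{ricci}
R=8\pi D_\mu\chi\,\overline{D^\mu\chi}=\frac{16\pi\re(Z\overline Y)}{h\rho^2}.
\end{equation}
By the angular Einstein equation, the $(v,\rho)$ part of \eqref{EF} has Gauss curvature $\mathcal K=2m/\rho^3-2q^2/\rho^4+R/2$. In this two-metric $\Box\ln\rho=2k/\rho-f/\rho^2$. Since $\hat g$ has curvature $\rho^2(\mathcal K+\Box\ln\rho)$, we obtain
\begin{equation}\label{W}
W=1-\frac{6m}\rho+\frac{3q^2}{\rho^2}-\frac{\rho^2R}{2}.
\end{equation}

\textit{Equations for the slices}

Write the outward unit tangent and the normal of a slice as
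\begin{equation}\label{frame}
S=\frac{\ell_+}{w}-\frac{w\,\ell_-}{2},\qquad n=\frac{\ell_+}{w}+\frac{w\,\ell_-}{2},\qquad w>0 .
\end{equation}
Then $\partial_\sigma=\rho S$, $(S-n)\rho=w$, $(S+n)\rho=f/w$, and
\begin{equation}\label{H}
H\equiv-\frac K3=\frac{n\rho}{\rho}=\frac{f-w^2}{2w\rho}.
\end{equation}
The geodesic equation of $\hat g$ is $\nabla_SS=Hn$, that is, $\nabla_S(S\pm n)=\pm H(S\pm n)$. Differentiating $(S-n)\rho$ with the help of \eqref{hess} gives the closed system
\begin{equation}\label{slice}
v_\sigma=\frac{\rho}{hw},\qquad
\rho_\sigma=\rho\,\frac{f+w^2}{2w},\qquad
w_\sigma=\rho k+\frac{w^2-f}{2}-2\pi w^2|Y|^2 .
\end{equation}
Put $E_+=4\pi|Z|^2/(hw)^2$ and $E_-=\pi w^2|Y|^2$. Differentiating $(S+n)\rho$ as well, and using \eqref{ein} and \eqref{ricci}, we find
\begin{equation}\label{constr}
H_\sigma=\frac{E_--E_+}{\rho},\qquad
m_\sigma=\frac{q^2\rho_\sigma}{2\rho^2}+\rho\Big(wE_++\frac fwE_-\Big),\qquad
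\rho^2|R|\le4(E_++E_-).
\end{equation}
The first two relations are equivalent to the momentum and energy constraints.

\subsection{Initial state and black hole formation}\label{sec:init}

Take regular, spherically symmetric, asymptotically flat data on $\mathbb R^3$, of total mass $M_*$ and without anti-trapped spheres. Suppose their maximal future development contains a BH, with event horizon $\Hor$. We use the following facts, due to Dafermos \cite{Daf} and Kommemi \cite{Kom}.
\begin{itemize}
\item The radius $\rho$ decreases strictly along ingoing rays, so \eqref{EF} is valid.
\item Outside and on $\Hor$ one has $f\ge0$ and $0\le m\le M_*$.
\item $\Hor$ meets every late ingoing ray, and $\rho\le2M_*$ on $\Hor$.
\item The solution extends to any point that has a past characteristic rectangle of finite volume on which $\rho$ is bounded above and away from zero.
\end{itemize}
A subscript $\Hor$ will denote values on the horizon. The radius $\rho_\Hor$ increases to a finite limit $\rho_+$. Our hypotheses are:
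\begin{itemize}
\item[(H1)] $\Hor$ is the future light cone of a regular point $b$ of the centre, to the future of the initial surface.
\item[(H2)] At late times $e\chi_\Hor\to0$ and $q_\Hor\to Q$, with $|Q|<\rho_+$.
\end{itemize}
The initial surface need not be one of the isotropic slices. No rate of decay is required in (H2). It is the restriction to $\Hor$ of the no-hair behaviour reported in \cite{EC}, and it holds automatically if $e=0$, since then $q\equiv0$. We set $M=(\rho_+^2+Q^2)/(2\rho_+)$, so that $\rho_+$, $r_+$ and $\kappa>0$ take their RN values.

We suppose that \eqref{iso} and \eqref{bc} are given near spatial infinity for $t\ge t_0$. If the data agree near infinity with a static RN slice, the static coordinates provide this. The extension of the coordinates to the centre is not assumed; it will be proved.

Normalize $v$ by $v(b)=0$ and $h_\Hor=1$, and extend it regularly to a neighbourhood of $b$. Put $x=\rho-\rho_\Hor(v)$. By \eqref{defs}, outgoing rays obey
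\begin{equation}\label{rays}
\frac{dx}{dv}=\int_0^xhk\,dx' .
\end{equation}

\begin{lemma}\label{lem}
The coordinate $v$ is unbounded on $\Hor$, and $\int^\infty|Z_\Hor|^2dv<\infty$. There is $\delta>0$ such that, for every $X>0$, the strip $-\delta\le x\le X$ belongs to the spacetime for large $v$, and uniformly on it
\[
h\to1,\quad f-f_0\to0,\quad q\to Q,\quad Y\to0,\quad |Z|\le|Z_\Hor|+o(1)\qquad(v\to\infty).
\]
\end{lemma}

\begin{proof}
On $\Hor$ we have $d\rho/dv=f/2$ and $dm/dv\ge4\pi|Z|^2$. Hence $Z_\Hor$ is square integrable, and $m_\Hor$ and $f_\Hor$ converge.

Suppose $v$ had a finite supremum $v_*$. By \eqref{mout}, $|Y_\Hor|$ would be bounded by some $B>0$. While $|Y|\le4B$ and $0\le x\le1$, the ingoing equations in \eqref{min} and \eqref{ein} bound $h$, $k$, $q$, $e\chi$ and $|Z|-|Z_\Hor|$. Along outgoing rays we then have $d|Y|/dv\le C(1+|Z_\Hor|)$ and $dx/dv\le Cx$. For rays starting close enough to $v_*$ and to $\Hor$, both assumed bounds persist up to $v_*$. These exterior rays would never reach infinity, a contradiction. So $v$ is unbounded. As $f_\Hor$ is integrable and convergent, $f_\Hor\to0$. Therefore $k_\Hor\to\kappa$, and \eqref{mout} gives $Y_\Hor\to0$.

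Choose $\delta<\rho_+$ so that $f_0'>0$ for $\rho\ge\rho_+-\delta$, and let $4\gamma$ be the minimum of $f_0'$ on $[\rho_+-\delta,\rho_++X]$. Put $I=\big|\int_0^x|Y|\,dx'\big|$ and $\zeta=|Z_\Hor|+|e\chi_\Hor|$. If $|Y|\le\epsilon\le1$ on the ingoing segment between $\Hor$ and a point of the strip, integration along it gives
\begin{equation}\label{side}
\begin{gathered}
|e\chi|\le|e\chi_\Hor|+CI,\qquad |Z|\le|Z_\Hor|+C|e\chi_\Hor|+CI,\\
|h-1|+|f-f_0|+|q-Q|\le CI+o(1).
\end{gathered}
\end{equation}
For small $\epsilon$ and large $v$ this implies $hk\ge\gamma$. Along outgoing rays, \eqref{rays} and \eqref{mout} then yield
\[
\frac{d|x|}{dv}\ge\gamma|x|,\qquad \frac{d|Y|}{dv}\le-\gamma|Y|+C_1\zeta+C_1I .
\]
Let $\mathcal D$ be the part of the strip swept out by the outgoing rays from $\{v=v_1,\ |x|\le x_1\}$. Let $U(v)$ be the maximum of $e^{-\Lambda|x|}|Y|$ on $\mathcal D$ at time $v$, where $\Lambda=2C_1/\gamma$. Then $C_1e^{-\Lambda|x|}I\le\gamma U/2$, and the weight does not increase along the rays. Integrating along them and applying Gronwall's inequality,
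\[
U(v)\le e^{-\gamma(v-v_1)/2}\,U(v_1)+C_1\int_{v_1}^ve^{-\gamma(v-v')/2}\,\zeta(v')\,dv' .
\]
The function $\zeta$ is the sum of a square integrable function and one tending to zero. So the integral tends to zero, and it is uniformly small if $v_1$ is large. Since $Y_\Hor\to0$, we can take $v_1$ large and then $x_1$ small so that this estimate gives $|Y|\le\epsilon/2$. By continuity and the extension property quoted above, the solution exists and obeys the estimate on all of $\mathcal D$, and $U\to0$. The two bounding rays leave the strip in finite time, after which $\mathcal D$ is the whole strip. Now apply \eqref{side}.
\end{proof}

\section{Analytical results: plateau and rotation of the scalar field}

\subsection{Retreat of the slices}

\begin{theorem}\label{thm1}
Assume (H1) and (H2). For all large $t$ the isotropic coordinates extend to every $r>0$. Each such slice meets the regular centre orthogonally, and $\psi$, $N$, $K$, $a$ have finite limits at $r=0$, with $\psi>0$. Define
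\[
L(t)=\tfrac12\,r_+\,\psi^2\big|_{r=0},\qquad r=r_+\tanh(\eta/2)\quad(r<r_+).
\]
Then the following hold as $t\to\infty$.
\begin{enumerate}
\item[(i)] On $r>r_+$ the functions $\rho$, $N$, $K$, $a$ converge locally uniformly to \eqref{RN}. The lapse has exactly one zero, and this zero tends to $r_+$.
\item[(ii)] $\dot L/L\to-\kappa$. For each $r_*<r_+$, uniformly on $0\le r\le r_*$,
\begin{equation}\label{inner}
\psi^2\sim\frac{2r_+L}{r_+^2-r^2},\qquad N\sim-\kappa L,\qquad K\sim-\frac3L,\qquad a\to-\frac Q{\rho_+}.
\end{equation}
The event labelled $(t,r)$ tends to $b$, with $v\sim Le^{\eta}$ and $\rho=L\sinh\eta\,(1+o(1))$.
\item[(iii)] The greatest depth $\rho_\Hor(v)-\rho$ that the slice reaches below the horizon tends to zero.
\end{enumerate}
\end{theorem}

\begin{proof}
We follow a slice inward through four regions.

\medskip\noindent\textit{The far zone.}
By \eqref{bc} and \eqref{H}, $w$ and $f/w$ tend to $1$ at infinity. Follow the slice inward while both lie in $[\frac12,2]$. There \eqref{constr} gives $\rho(E_++E_-)+q^2/\rho\le4m_\sigma$. Hence
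\[
|H_\sigma|\le 4m_\sigma/\rho^2,\qquad |W-1|\le C(M_*+m_\sigma)/\rho,\qquad |q|/\rho\le2\sqrt{m_\sigma/\rho}.
\]
The total increase of $m$ is at most $M_*$, and $\rho_\sigma\ge\rho/2$. Integrating from infinity,
\[
|H|\le\frac{4M_*}{\rho^2},\qquad \int_\sigma^\infty|W-1|\,d\sigma'\le\frac C\rho,\qquad
\int_\sigma^\infty\frac{|q|}{\rho}\,d\sigma'\le\frac{C}{\sqrt\rho}.
\]
Thus $w=\sqrt{f+\rho^2H^2}-\rho H=1+O(1/\rho)$. The assumed bounds therefore persist down to a large radius independent of $t$, and $(\ln\psi^2)_\sigma=O(1/\rho)$. By \eqref{jacobi} and \eqref{bc}, the function $c=rJ=N/\psi^2$ solves
\begin{equation}\label{volterra}
c(\sigma)=1+\frac12\int_\sigma^\infty\big(1-e^{2(\sigma-\sigma')}\big)(W-1)\,c\;d\sigma' .
\end{equation}
With Gronwall's inequality and \eqref{aeq} we obtain, uniformly in $t$,
\begin{equation}\label{far}
|\psi-1|+|w-1|+|c-1|+|c_\sigma|+r|H|\le C/r,\qquad |a|\le C/\sqrt r .
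\end{equation}

Fix $r_1$ so large that the slice $t_0$ extends to $r_1$, and that on $r\ge r_1$ these bounds apply and give $N\ge\frac12$ and $\rho>2M_*$. Every later slice also extends to $r_1$. Indeed, a line of constant $r\ge r_1$ is future timelike and has bounded $\rho>2M_*$. Its $v$ is bounded by the value further out on the same slice, so it cannot leave the spacetime at finite $t$. Along it $\partial_tv=N/(hw)$, and $h$ is bounded as long as $v$ is. Hence $v\to\infty$ at $r=r_1$ as $t\to\infty$.

\medskip\noindent\textit{The exterior.}
Every sequence $t_j\to\infty$ has a subsequence along which $(\rho,w,J,J_\sigma,a)$ converges at $r_1$. On a compact range of $r$ where $w$ is bounded away from zero, $v$ varies by a bounded amount and tends to infinity. By Lemma \ref{lem}, the coefficients $f$, $k$, $q$, $Y$ converge there uniformly to their RN values. The function $W$ converges in $L^1(d\sigma)$, because $|R|\le o(1)(1+|Z_\Hor|)$.

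By Gronwall's inequality, the solutions of \eqref{jacobi}, \eqref{aeq} and \eqref{slice} converge on $r\ge r_1$ to a solution of the same equations in RN, which obeys \eqref{far}. In RN, $H$ is constant along a slice by \eqref{constr}, so $H=0$ and $w=\sqrt{f_0}$. The conditions $\psi\to1$, $c\to1$ and $a\to0$ fix the remaining constants. The limit is thus \eqref{RN}, whatever the subsequence. This limit has $w>0$ for all $r>r_+$, so the same argument carries the convergence inward to every $r>r_+$.

As $r\downarrow r_+$, the RN solution has $w\to0$, $J=\sqrt{f_0}/\rho\to0$ and $J_\sigma=f_0'/2-f_0/\rho\to\kappa$. Choose a point $A$ on each slice, with $r_A\to r_+$ so slowly that the convergence just proved is uniform on $[r_A,r_1]$, and that $v_A\to\infty$ and $0<x_A\to0$. At $A$ we then have
\begin{equation}\label{match}
(r,\,w,\,J,\,J_\sigma,\,a)\to(r_+,\,0,\,0,\,\kappa,\,-Q/\rho_+).
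\end{equation}

\medskip\noindent\textit{The horizon.}
With $v$ as the parameter along the slice, \eqref{slice} becomes
\begin{equation}\label{layer}
\begin{gathered}
\frac{dx}{dv}=\int_0^xhk\,dx'+\frac{hw^2}{2},\qquad \frac{d\sigma}{dv}=\frac{hw}{\rho},\\
\frac{dw}{dv}=hw\Big(k+\frac{w^2-f}{2\rho}-\frac{2\pi w^2|Y|^2}{\rho}\Big).
\end{gathered}
\end{equation}
This system is regular at $w=0$, and $x=w=0$ is a solution, namely $\Hor$ itself. By Lemma \ref{lem} there are $v_1$ and $\delta_1>0$ such that $k>0$ and $d\ln w/dv\ge\kappa/2$ whenever $v\ge v_1$ and $|x|,w\le\delta_1$. Moving inward from $A$ decreases $v$. In this region we therefore have
\[
w\le w_A\,e^{-\kappa(v_A-v)/2},\qquad |x|\le x_A+Cw_A^2 .
\]
For large $t$ these bounds keep the slice in the region all the way back to $v_1$. Since $|W|\le C(1+|Z_\Hor|)$, the Cauchy--Schwarz inequality gives
\[
\int(1+|W|)\,d\sigma\le Cw_A\int_{v_1}^{v_A}(1+|Z_\Hor|)\,e^{-\kappa(v_A-v)/2}\,dv\le Cw_A\to0
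\]
on this part of the slice.

Now fix any $v_2\in(0,v_1)$. We have $(x,w)\to0$ at $v_1$, and \eqref{layer} is regular near the compact segment $v_2\le v\le v_1$ of $\Hor$. So for large $t$ the slice reaches $v_2$, with $(x,w)\to0$ uniformly and again $\int(1+|W|)\,d\sigma\to0$. Letting $v_2$ decrease to zero slowly enough with $t$, we obtain a point $B$ on each slice such that $B\to b$ and, between $B$ and $A$,
\[
\sup\,(|x|+w)\to0,\qquad \int_B^A(1+|W|)\,d\sigma\to0 .
\]
By \eqref{jacobi} and \eqref{aeq}, the changes of $J$, $J_\sigma$ and $a$ between $A$ and $B$ tend to zero. Thus \eqref{match} holds uniformly on this whole portion, and in particular at $B$.

\medskip\noindent\textit{The birth event.}
Regularity gives $m,q=O(\rho^3)$ and $Y,Z=O(\rho)$ near $b$, and $h\to1$ at $b$. In a small neighbourhood of $b$, and for $w\le2$, equations \eqref{slice} and \eqref{W} give
\[
(\ln\rho)_\sigma\ge\sqrt f\ge\tfrac34,\quad 0<\frac{dv}{d\rho}\le C,\quad
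w_\sigma=\frac{w^2-1}{2}+O(\rho^2),\quad W=1+O(\rho^2).
\]
As $\sigma$ decreases from $\sigma_B$, the third relation keeps $w$ in $[w_B,2]$. The first two keep the slice within $O(v_B+\rho_B)$ of $b$. The slice therefore extends to all $r>0$, this part of it tends to $b$ uniformly, and
\begin{equation}\label{small}
\rho\le\rho_B\,(r/r_B)^{3/4}.
\end{equation}

The variable $\xi=(1-w)/(1+w)$ satisfies $\xi_\sigma=\xi+O(\rho^2)$. Hence $(\xi/r)_\sigma=O(\rho_B^2\sqrt r)$, which is integrable down to $\sigma=-\infty$. Since $\xi_B\to1$,
\begin{equation}\label{xi}
\xi/r\to1/r_+\quad\text{uniformly on }(0,r_B].
\end{equation}
In particular $w\to e^{-\eta}$ as $t\to\infty$. On each slice $w\to1$ as $r\to0$, which is orthogonality to the centre. From \eqref{slice} and \eqref{H}, uniformly on $(0,r_*]$,
\begin{align}
\partial_r\ln\psi^2&=\frac{2\xi^2}{r(1-\xi^2)}+O\Big(\frac{\rho^2}{r}\Big)\to\frac{2r}{r_+^2-r^2},\label{psi}\\
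H\psi^2&=\frac{2\xi}{r(1-\xi^2)}+O\Big(\frac{\rho^2}{r}\Big)\to\frac{2r_+}{r_+^2-r^2}.\label{Hpsi}
\end{align}
Integrating \eqref{jacobi} from $B$ gives
\[
c=r\big[J(B)\cosh(\sigma-\sigma_B)+J_\sigma(B)\sinh(\sigma-\sigma_B)\big]
+\frac12\int_\sigma^{\sigma_B}\big(1-e^{2(\sigma-\sigma')}\big)(W-1)\,c\;d\sigma' .
\]
By \eqref{small}, $\int|W-1|\,d\sigma'=O(\rho_B^2)$. Using \eqref{match} at $B$, we get
\begin{equation}\label{c}
\frac{N}{\psi^2}=c\to-\kappa\,\frac{r_+^2-r^2}{2r_+}\quad\text{uniformly on }(0,r_B].
\end{equation}
Also $|a_\sigma|=|qc|/r\le C\rho_B^3r^{5/4}$, so $a\to-Q/\rho_+$ uniformly on $(0,r_B]$. The same integrable bounds show that $\xi/r$, $\ln\psi$, $H\psi^2$, $c$ and $a$ have limits at $r=0$, attained uniformly in $t$.

Equations \eqref{psi}--\eqref{c} give \eqref{inner}. They also give
\[
\partial_t\ln\psi^2=NH=c\,H\psi^2\to-\kappa
\]
uniformly on $[0,r_*]$, so $\dot L/L\to-\kappa$. Finally $\partial_tv=N/(hw)\sim\dot Le^\eta$. Both $v$ and $L$ tend to zero, so integration from $t$ to $\infty$ gives $v\sim Le^\eta$. This proves (ii).

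Near $r_+$, both $J$ and $J_\sigma$ converge uniformly to continuous limits, whose values at $r_+$ are $0$ and $\kappa>0$. Away from $r_+$ the function $c$ is bounded away from zero, negative inside and positive outside. This completes (i). For (iii), the slice lies outside the BH beyond $A$, has $x\to0$ between $A$ and $B$, and tends to $b$ inside $B$.
\end{proof}

Near $b$, the quantity $\tau=v-\rho$ is inertial time to leading order. Part (ii) says that the slices are asymptotically the hyperboloids $\tau^2-\rho^2=L^2$. The ``collapsing universe'' of the simulations is a Milne chart of the light cone of $b$, traversed backward in time. The whole history of the horizon is squeezed into the interval $r_B<r<r_A$, whose width tends to zero. This accounts for the thin shell of \cite{BE}.

\subsection{Magnitude and rotation of the scalar field}

Write $\chi=|\chi|e^{i\theta}$ in the gauge \eqref{iso}, \eqref{bc}. As in \cite{EC}, the angular speed is $\omega=-\dot\theta$.

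\begin{theorem}\label{thm2}
Assume (H1) and (H2), and let $r_*<r_+$. Then \eqref{main1} holds uniformly on $0\le r\le r_*$. If $\chi_b\ne0$, so does \eqref{main2}.
\end{theorem}

\begin{proof}
Work first in a gauge that is regular at $b$. The spatial gradient of $\chi$ vanishes at the centre, so $D_+\chi\to\Pi/2$ and $D_-\chi\to\Pi$ as $b$ is approached. By Theorem \ref{thm1} the event $(t,r)$ tends to $b$, and $w\to e^{-\eta}$ by \eqref{xi}. Then \eqref{frame} gives
\begin{equation}\label{Dn}
D_n\chi\to\Pi\cosh\eta,\qquad D_S\chi\to\Pi\sinh\eta,\qquad
\cosh\eta=\frac{r_+^2+r^2}{r_+^2-r^2}.
\end{equation}
The limit of $R$ follows from \eqref{ricci}. Since $N\sim\dot L\sim-\kappa L$, we also have the gauge invariant relation
\begin{equation}\label{Dt}
\overline\chi\,D_t\chi=N\,\overline\chi\,D_n\chi=\dot L\,\big[\overline\chi_b\Pi\cosh\eta+o(1)\big].
\end{equation}
In the gauge \eqref{iso} its left side equals $\frac12\partial_t|\chi|^2+i|\chi|^2(ea-\omega)$. Integrating the real part from $t$ to $\infty$, where $|\chi|\to|\chi_b|$, gives \eqref{main1}. The imaginary part, with $a\to-Q/\rho_+$, gives \eqref{main2}.
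\end{proof}

The limiting speed depends only on $e$, $M$ and $Q$. Its magnitude is the threshold frequency $|eQ|/\rho_+$ of charged superradiance. The leading mismatch $\omega-ea$ is proportional to the charge density $e\im(\overline\chi_b\Pi)$ at $b$.

For the run of \cite{EC}, which has $e=1$, the values $M=0.721$ and $Q=-0.215$ are quoted in \cite{AH}. They give $r_+=0.344$, $\kappa=0.347$ and a limiting speed of $0.153$. In Table 1 of \cite{EC}, between $t=21$ and $t=23.5$, the potential falls from $0.187$ to $0.174$, and $a-\omega$ falls from $1.56\times10^{-3}$ to $0.89\times10^{-3}$. The sign of $a-\omega$ corresponds to negative charge density at $b$, the same sign as $Q$. The potential is still drifting and the decay rate is about $0.22$. These early data agree with the predicted trends but do not test the asymptotic constants.

\subsection{Stress-energy tensor and the role of charge}

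At $b$ the electric field and the spatial gradient of $\chi$ vanish. The limiting stress-energy tensor is therefore that of a stiff fluid, with energy density and pressure both equal to $|\Pi|^2/2$. It does not act as a cosmological constant. The components $D_t\chi$ and $D_r\chi$ tend to zero because $N$ and $\psi^2$ do. By \eqref{Dn}, the physical gradient tends to zero only if the Ricci scalar does too. A non-zero plateau of $R$ thus shows that a central observer sees the field pass through $\chi_b$ at the non-zero covariant rate $\sqrt{-R/8\pi}$.

For $r<r_+$ all scalar invariants of the curvature tensor converge to their finite values at $b$. The limits $\psi\to0$ and $K\to-\infty$ were associated in \cite{BE} with a singularity. Under (H1) and (H2) they signal only the degeneration of the slicing.

It remains to ask whether the charge of the BH is what makes $\chi_b$ non-zero. It is neither necessary nor sufficient.

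\begin{theorem}\label{thm3}
\begin{enumerate}
\item[(a)] For every real $\chi_0\ne0$ there are neutral data, with compactly supported scalar field and satisfying (H1), for which $\chi\to\chi_0$ on $r<r_+$.
\item[(b)] For $e\ne0$, every ratio $0<|Q|/M<1$ and all sufficiently large $M$, there are data satisfying (H1) and (H2) for which $\chi\to0$ on $r<r_+$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) We use Christodoulou's criterion for a real field \cite{Chr}. Take two spheres on an initial outgoing cone, with radii $\rho_1$ and $\rho_2=(1+d)\rho_1$ and masses $m_1$ and $m_2$. There are absolute constants $c_0,c_1>0$ with the following property. If $d\le c_0$ and $2(m_2-m_1)/\rho_2>c_1d\ln(1/d)$, then a later outgoing cone contains a marginally trapped sphere and meets the ingoing ray from the inner sphere at positive radius.

On the initial cone take $\chi$ real and smooth, equal to $\chi_0$ for $\rho\le1$ and to $0$ for $\rho\ge1+d$. The domain of dependence of the part $\rho\le1$ is flat, with $\chi=\chi_0$. Along the cone, with a prime for $d/d\rho$, \eqref{ein} gives $(\rho f)'=1-4\pi\rho\chi'^2\,(\rho f)$. Since $\int\rho\chi'^2d\rho\ge\chi_0^2/d$,
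\[
0<\rho f\big|_{\rho=1+d}\le e^{-4\pi\chi_0^2/d}+d .
\]
Thus $2m_2/\rho_2\to1$ as $d\to0$, while $m_1=0$ and $2m_2<1+d$. For small $d$ the criterion gives a cone that contains a marginally trapped sphere and has its vertex in the flat region.

To obtain Cauchy data, take a spacelike ball lying just to the future of the initial cone and ending on it at $\rho=4$. Extend the data outward, cutting off the field in a thin shell and integrating the radial constraints. As $\chi=0$ on the boundary, this adds arbitrarily little mass. Continue with a Schwarzschild slice that is static near infinity. The resulting data have $M_*<1$ and no anti-trapped spheres. Light cones from central points just after this surface reach $\rho=3>2M_*$, so these points are outside the BH. The marginally trapped cone is not outside it. Hence $b$ lies in the flat region and $\chi_b=\chi_0$. Apply Theorem \ref{thm1} with $e=0$.

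(b) For these parameters, Kehle and Unger \cite[Theorem 2 and Corollary 1]{KU} construct collapsing solutions of any finite regularity. Their data on $\mathbb R^3$ lie outside the BH and have no anti-trapped spheres. The horizon begins as a Minkowski light cone on which $\chi=0$, and the horizon and exterior are exactly RN at late advanced time. So (H1) and (H2) hold, the static coordinates are available near infinity, and $\chi_b=0$. Apply Theorem \ref{thm2}.
\end{proof}

\section{Conclusion}

We have derived the constant magnitude, the constant Ricci scalar and the relation $\omega=ea$ observed in \cite{EC}, together with their limiting values and the leading corrections to the magnitude and the speed. All three follow from the retreat of the isotropic slices onto the birth of the event horizon. The amplitude of the plateau is the value of the field at that one event, and it can be non-zero without any charge. The plateau is therefore not evidence of spontaneous symmetry breaking inside the BH. For the same reason, the late slices carry no information on the singularity or on an inner horizon.

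For a neutral field the results need only (H1) and the isotropic boundary conditions. For a charged field we have assumed the no-hair property (H2) on the horizon, not derived it from the initial data. Our evidence that $Q$ and $\chi_b$ can be non-zero together is the simulation of \cite{EC}. The extremal case, where $r_+$ and $\kappa$ both vanish, is not covered. It would also be interesting to apply the geodesic description of the slices in anti-de Sitter space, where a true condensate can form outside the horizon \cite{Gubser}.

\end{document}
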